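\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{const}[thm]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
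\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\lSch}{\mathrm{lSch}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\colim}{\mathop{\mathrm{colim}}}

\begin{document}
\title[Constructible log motives]{Constructible log motives and Grothendieck--Verdier duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define constructible motives over fs log schemes. We prove that they are stable under the six operations for all morphisms and that they satisfy Grothendieck--Verdier duality. Compact log motives are constructible, but they are not stable under direct images.
\end{abstract}
\maketitle

\section{Introduction}

Two theorems govern the six operations on schemes of finite type. The first is that the operations preserve constructible objects. The second, Grothendieck--Verdier duality, is that constructible objects are reflexive with respect to a dualizing object. For \'etale sheaves, see Deligne \cite{Del} and Gabber \cite{ILO}. For motives, they are due to Ayoub \cite{Ayo} in characteristic $0$, to Cisinski--D\'eglise \cite{CD} with rational coefficients, and to Bondarko--D\'eglise \cite{BD} and Elmanto--Khan \cite{EK} after inverting the characteristic.

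\

Park \cite{logA1} extends the stable motivic homotopy category $\SH$ to fs log schemes. For a log motivic $\infty$-category $\sT$ such as $\SH$, he constructs $f_!$ on the subcategory $\sT^\ex$ generated by exact log smooth motives \cite{logshriek}. There he obtains base change for $\Q$-integral morphisms and Poincar\'e duality for vertical exact log smooth morphisms \cite{logsix}. See \cite{Nak1}, \cite{Nak2}, and \cite{logket} for the \'etale counterparts. Neither of the two theorems above is part of this motivic formalism.

\

We prove both theorems in the three motivic situations just listed. They hold on the whole of $\sT$, for all fs log schemes of finite type and all morphisms between them.

\

The first difficulty is to find a correct statement. Over schemes, constructible means compact. This definition cannot work for log schemes: for the immersion
\[
\iota\colon \Gm\times \pt_\N\to \A_{\N^2}
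\]
of a punctured coordinate axis, $\iota_*\unit$ is not compact (Example \ref{noncompact}). It lives on the intersection of the strict transforms of the axis in all log blow-ups, and no single blow-up sees this intersection. We show that this is essentially the only new object that has to be added.

\subsection{Constructible log motives}

Let $X^\val$ be the valuative space of $X$, i.e., the limit of its dividing covers. Each point of $X^\val$ gives a total preorder on the sections of $\oM_X^\gp$. For two sections $a$ and $b$, consider the closed subset
\[
\{a\ll b\}:=\{b>na\text{ for all }n\in \Z\}\subset X^\val .
\]
We call a finite intersection $Z$ of such subsets \emph{elementary}. It determines an object $\unit_Z$ of $\sT(X)$. Let $\sT_c(X)$ be the thick subcategory of $\sT(X)$ generated by the objects $f_!\unit_Z(d)$, where $f\colon Y\to X$ is any morphism, $Z\subset Y^\val$ is elementary, and $d\in \Z$. Here $f_!$ is the extension of Park's functor to $\sT$, see \S \ref{bc}. We set $\omega_X:=a_X^!\unit$ and $\bD_X:=\iHom(-,\omega_X)$, where $a_X\colon X\to B$ is the morphism to the base scheme.

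\begin{thm}[Propositions \ref{examples} and \ref{compact}, Theorems \ref{duality} and \ref{six}]
\label{main}
Assume one of the following.
\begin{enumerate}
\item[\textup{(a)}] $B$ is the spectrum of a perfect field of exponential characteristic $p$, and $\sT=\SH[1/p]$, or more generally $\sT=\Mod_\E$ for a commutative algebra object $\E$ of $\SH(B)[1/p]$.
\item[\textup{(b)}] $B$ is regular and excellent of dimension $\leq 2$, and $\sT=\Mod_{\mathrm{M}\Q}$.
\end{enumerate}
Then the following hold on $\lSch/B$.
\begin{enumerate}
\item[\textup{(1)}] $\sT_c(X)$ contains the compact objects of $\sT(X)$. It contains nothing else if $\oM_X^\gp$ has rank $\leq 1$ everywhere, for example if $X$ is a scheme.
\item[\textup{(2)}] $\sT_c$ is stable under $f^*$, $f_*$, $f_!$, $f^!$, $\otimes$, and $\iHom$, for every morphism $f$. It is the smallest such system of thick subcategories containing the objects $\unit(d)$.
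\item[\textup{(3)}] The morphism $\cF\to \bD_X\bD_X\cF$ is an isomorphism for $\cF\in \sT_c(X)$. On $\sT_c$, the functors $\bD$ exchange $f_*$ with $f_!$ and $f^*$ with $f^!$.
\end{enumerate}
\end{thm}

In particular, apply any sequence of the six operations to compact log motives and push the result forward to a scheme. The outcome is a constructible motive in the classical sense. The restrictions on $B$ and on the coefficients enter only through absolute purity and resolution of singularities for schemes. We do not remove them.

\subsection{Purity on the valuative space}

The key point is that the subsets $\{a\ll b\}$ attached to a chain of sections behave like the components of a normal crossing divisor.

\begin{thm}[Theorem \ref{purity}]
\label{intropurity}
In the situation of \textup{Theorem \ref{main}}, let $Y$ be log regular, and let $0=e_0\leq e_1\leq \cdots\leq e_r$ be sections of $\oM_Y$. Set $D_i:=\{e_{i-1}\ll e_i\}$ and $D_I:=\bigcap_{i\in I}D_i$. Then
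\[
\iHom(\unit_{D_j},\unit_{D_I})\simeq 0
\quad\text{for }j\notin I.
\]
\end{thm}

Any finite set of sections can be arranged in a chain locally on a dividing cover. Hence this vanishing suffices to compute the dual of every $\unit_Z$. The case $r=1$ is essentially logarithmic absolute purity, due to Fujiwara--Kato \cite[Theorem 7.4]{Ill} for \'etale sheaves and to Park \cite[Theorem 3.7]{regGysin} for motives, and we use it as an input. The valuative space is due to Kato. Loci on which the ratio of two sections is infinite also occur in the spaces of ratios of Kato--Nakayama--Usui \cite[\S 4]{KNU}.

\

In \S \ref{consequences}, we compute $f^!\unit$ for every morphism $f$ of log regular schemes, and we show that log nearby cycles commute with duality. We also deduce duality for the functors of \cite{logshriek}:

\begin{thm}[Theorem \ref{exact}]
In the situation of \textup{Theorem \ref{main}}, Grothendieck--Verdier duality holds on the thick subcategory of $\sT^\ex(X)$ generated by the objects $f_!^\ex\unit(d)$ for all $f\colon Y\to X$. This subcategory contains the compact objects.
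\end{thm}

\subsection*{Notation and conventions}

We follow \cite{Ogu} for log geometry. Log structures are Zariski, and subschemes carry the induced log structure.

\smallskip
\begin{tabular}{l|l}
$B$ & separated regular excellent noetherian scheme of finite dimension
\\
$\lSch/B$ & category of separated fs log schemes of finite type over $B$
\\
$\ul{X}$, $X^\circ$ & underlying scheme of $X$, locus where the log structure is trivial
\\
$\A_P$, $\pt_P$ & affine toric log scheme over $B$, and its origin if $P$ is sharp
\\
$\sigma_x$ & the cone $\mathrm{Hom}(\oM_{X,x},\R_{\geq 0})$
\\
$H(X,\cF)$ & $a_{X*}\cF\in \sT(B)$, where $\cF$ is pulled back to $X$ if necessary
\\
$H(X)$ & $H(X,\unit)$
\end{tabular}

\section{Log motives without exactness}

This section contains preparations. We recall Park's results in \S \ref{recall} and transfer them from $\sT^\ex$ to $\sT$ in \S \ref{bc}. We attach motives to subsets of $X^\val$ in \S \ref{valuative}, and we compute the cohomology of log points in \S \ref{points}.

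\subsection{Recollections}
\label{recall}

From now on, $\sT$ is a compactly generated log motivic $\infty$-category \cite[Definition 2.1.1]{logshriek}. Examples are $\SH$ and $\Mod_\E$ \cite[Theorems 2.1.2, 2.2.6]{logshriek}, and on schemes these are the classical categories \cite{logA1}. We use the following properties freely.

For log smooth $f\colon V\to X$, the functor $f^*$ has a left adjoint $f_\sharp$ satisfying base change and the projection formula. The Tate twists of the objects $M_X(V):=f_\sharp\unit$ are compact generators of $\sT(X)$. Zariski descent, $\A^1$-invariance, and localization for strict closed immersions hold. The motive $M_X(V)$ does not change if $V$ is replaced by its vertical locus over $X$, which is called (ver-inv). If $q$ is a dividing cover, then $q^*$ is an equivalence.

The subcategory $\sT^\ex(X)$ is generated under colimits, shifts, and twists by the $M_X(V)$ with $V\to X$ exact. Its inclusion in $\sT(X)$ has a right adjoint $\varphi^*$. We mark the operations of $\sT^\ex$ by a superscript, so that $\varphi^*f_*\simeq f_*^\ex\varphi^*$. The functors $f_*$ and $\varphi^*$ preserve colimits by compact generation. If $H(V,\cF)\simeq 0$ for all log smooth (resp.\ exact log smooth) $V\to X$, then $\cF\simeq 0$ (resp.\ $\varphi^*\cF\simeq 0$).

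\begin{thm}[Park {\cite[Theorems 3.7.5, 3.7.8]{logshriek}, \cite[Theorem 1.3.1]{logsix}}]
\label{park}
There are functors $f_!^\ex$ for the morphisms $f$ in $\lSch/B$, compatible with composition and satisfying the projection formula. They agree with $f_*^\ex$ for proper morphisms and with $f_\sharp$ for open immersions. Moreover:
\begin{enumerate}
\item[\textup{(1)}] $f_!^\ex$ commutes with base change along $g$ if $f$ or $g$ is $\Q$-integral.
\item[\textup{(2)}] If $f$ is vertical exact log smooth, then $f_\sharp\simeq f_!^\ex(-\otimes \mathrm{Th}(T_f))$ on $\sT^\ex$.
\item[\textup{(3)}] If $X$ is log smooth over $B$ and $j\colon X^\circ\to X$ is the inclusion, then the right adjoint of $a_{X!}^\ex$ sends $\unit$ to $j_\sharp\unit\otimes \mathrm{Th}(T_{X/B})$.
\end{enumerate}
\end{thm}

Every reduced $X$ has a dense open subscheme whose connected components have the form $S\times \pt_P$ with $S$ an affine integral scheme: take neat charts at the generic points. Hence every $X$ has a finite stratification by such log schemes.

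\subsection{Base change}
\label{bc}

Proper base change holds without conditions on the full log \'etale site \cite[Theorem 6.1]{Nak2}. The same statement for $\sT$ follows quickly from Theorem \ref{park}, as we now explain.

Suppose that rational subdivisions of the cones $\sigma_x$ for $x\in X$ are given, compatibly with the inclusions of faces coming from neat charts. Then the pullbacks of the associated toric modifications glue to a dividing cover of $X$. For example, we can \emph{cut $X$ along} finitely many sections $a$ of $\oM_X^\gp$, using the hyperplanes $a=0$.

\begin{lem}
\label{integral}
For every morphism $Y\to X$, there exists a dividing cover $X'\to X$ such that $Y\times_X X'\to X'$ is $\Q$-integral.
\end{lem}
\begin{proof}
Cover $X$ by finitely many open subschemes with neat charts. On each of them, some subdivision of the cone of the chart works by \cite[Theorem III.2.6.7]{Ogu}, and so does every refinement. It remains to refine these subdivisions by a compatible family.

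Let $r$ bound the dimensions of the cones. For each cone $\sigma$, let $\beta_\sigma\colon \sigma\to \R_{\geq 0}^r$ be the map that is linear on the cones of the barycentric subdivision and sends the barycenter of each $i$-dimensional face to the $i$th basis vector. Here the barycenter is the sum of the primitive generators of the rays. These maps are compatible with all inclusions of faces, and they are injective on each barycentric cone. Pull back a sufficiently fine subdivision of $\R_{\geq 0}^r$ along them.
\end{proof}

For a dividing cover $q\colon X'\to X$, we regard $\sT^\ex(X')$ as a subcategory of $\sT(X')\simeq \sT(X)$. By the lemma, every compact object of $\sT(X)$ lies in some $\sT^\ex(X')$. In particular, the functors $\varphi^*q^*$ form a conservative family.

\begin{prop}
\label{properbc}
Let $f\colon Y\to X$ be proper. Then $f_*\colon \sT(Y)\to \sT(X)$ commutes with every base change and satisfies the projection formula.
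\end{prop}
\begin{proof}
Assume first that $f$ is $\Q$-integral and $\cF\in \sT^\ex(Y)$. We claim that
\begin{equation}
\label{compare}
f_*^\ex\cF\xrightarrow{\simeq} f_*\cF.
\end{equation}
Let $q\colon X'\to X$ be a dividing cover, and let $f'$ and $q'$ be the pullbacks of $f$ and $q$. Since $q^*$ and $q'^*$ are equivalences, $\varphi^*q^*$ sends \eqref{compare} to the exchange morphism $q^*f_*^\ex\cF\to f_*'^{\,\ex}q'^*\cF$. This is an isomorphism by Theorem \ref{park}(1), which proves the claim.

In general, it suffices to treat $f_*\cF$ and $f_*\cF\otimes \cG$ for compact $\cF$ and $\cG$. We may replace $Y$ by a dividing cover, and we may pull everything back to a dividing cover of $X$. Hence we may assume that $\cF\in \sT^\ex(Y)$, that $\cG\in \sT^\ex(X)$, and that $f$ is $\Q$-integral. Now \eqref{compare}, for $f$ and its pullbacks, reduces both assertions to Theorem \ref{park}.
\end{proof}

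\begin{const}
\label{shriek}
Base change along strict closed immersions implies the support property by localization, as in \cite[Proposition 3.1.1]{logshriek}. Hence \cite[Construction 3.7.4]{logshriek} applies to $\sT$, with all morphisms in place of the $\Q$-integral ones. We obtain colimit preserving functors $f_!$ that agree with $f_*$ for proper morphisms and with $f_\sharp$ for open immersions. They satisfy base change and the projection formula. Let $f^!$ be the right adjoint of $f_!$. The projection formula gives
\begin{equation}
\label{formal}
\bD_Xf_!\simeq f_*\bD_Y,
\qquad
\bD_Yf^*\simeq f^!\bD_X .
\end{equation}
\end{const}

\begin{prop}
\label{phi}
Let $f\colon Y\to X$ be a morphism.
\begin{enumerate}
\item[\textup{(1)}] $\varphi^*\cF\otimes \cG\simeq \varphi^*(\cF\otimes \cG)$ for $\cF\in \sT(X)$ and $\cG\in \sT^\ex(X)$.
\item[\textup{(2)}] $\varphi^*f_!\simeq f_!^\ex\varphi^*$.
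\item[\textup{(3)}] If $f$ is $\Q$-integral, then $f_!$ restricts to $f_!^\ex$ on $\sT^\ex(Y)$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), we may assume that $\cF\in \sT^\ex(X')$ for a dividing cover $q\colon X'\to X$. Then $\varphi^*\cF\simeq q_*^\ex\cF$, and (1) is the projection formula for $q_*^\ex$.

Write $f$ as the proper morphism $Y\to \ul{Y}\times_{\ul{X}}X$ followed by an open immersion and a strict proper morphism. Then (3) follows from \eqref{compare}. Assertion (2) is clear for proper morphisms. For an open immersion $j$, we apply (1) with $\cG=j_\sharp\unit$ to get $\varphi^*j_\sharp\simeq j_\sharp j^*\varphi^*j_\sharp$. This is $j_\sharp\varphi^*$, because $j^*$ commutes with $\varphi^*$ by adjunction.
\end{proof}

If $\oM_X^\gp$ has rank $\leq 1$ everywhere, then every morphism to $X$ is exact. In this case $\sT^\ex(X)=\sT(X)$, and (2) reads
\begin{equation}
\label{rankone}
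f_!\simeq f_!^\ex\varphi^*.
\end{equation}

\subsection{The valuative space}
\label{valuative}

\begin{const}
Let $X^\val$ be the limit of the topological spaces of the dividing covers $X'$ of $X$. It is a spectral space that surjects onto each $X'$. Call a closed subset $C$ \emph{finitely presented} if it is the preimage of a closed subscheme $i\colon C'\to X'$ for some $X'$. Then we set $\unit_C:=i_*\unit\in \sT(X')\simeq \sT(X)$. By localization, this is a compact idempotent algebra that depends only on $C$.

For any closed subset $Z$ with open complement $U$, we set
\[
\unit_Z:=\colim_{C\supset Z}\unit_C,
\qquad
\unit_U:=\mathrm{fib}(\unit\to \unit_Z),
\]
where $C$ is finitely presented. No coherence problem arises since idempotent algebras form a partially ordered set. The construction commutes with pullbacks, and it sends decreasing intersections of closed subsets to colimits. We have
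\begin{equation}
\label{lattice}
\unit_{Z\cap Z'}\simeq \unit_Z\otimes \unit_{Z'},
\quad
\unit_{Z\cup Z'}\simeq \unit_Z\times_{\unit_{Z\cap Z'}}\unit_{Z'},
\quad
\unit_{U\cap U'}\simeq \unit_U\otimes \unit_{U'}
\end{equation}
for closed $Z,Z'$ and open $U,U'$. For finitely presented subsets, these statements follow from localization. The general case follows because the complement of a finitely presented closed subset is quasi-compact.
\end{const}

Let $a$ be a section of $\oM_X^\gp$. After cutting along $a$, we have $a\in \oM$ or $-a\in \oM$ at each point. The locus where $a\in \oM-\{0\}$ is closed, and it defines a finitely presented closed subset $\{a>0\}$ of $X^\val$. In this way, each point of $X^\val$ gives a total preorder on $\Gamma(X,\oM_X^\gp)$ compatible with addition.

\begin{df}
We set $\{a\ll b\}:=\bigcap_{n\in \Z}\{b>na\}$. A closed subset of $X^\val$ is \emph{elementary} if it is a finite intersection of subsets of this form. The whole space and $\{b>0\}=\{0\ll b\}$ are examples.
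\end{df}

\subsection{Log points}
\label{points}

The next two propositions are weak forms of the invariance under virtual isomorphisms in \cite[\S 3.2]{logsix}. We give a direct proof by Springer's contraction argument \cite{Spr}.

\begin{prop}
\label{point}
Let $P$ be a sharp fs monoid of rank $c$. Then restriction gives isomorphisms
\[
H(\pt_P)\xleftarrow{\simeq}H(\A_P)\xrightarrow{\simeq}H(\A_{P^\gp})
\simeq(\unit\oplus \unit(-1)[-1])^{\otimes c}.
\]
For the projection $p\colon X\times \pt_P\to X$, we have $p_*p^*\cF\simeq \cF\otimes a_X^*H(\pt_P)$.
\end{prop}
\begin{proof}
The right arrow is an isomorphism by (ver-inv), and the last assertion follows from Proposition \ref{properbc}. Let $T:=\ul{\A_P}$, and let $\cG\in \sT(T)$ be the direct image of $\unit_{\A_P-\pt_P}$. We need $H(T,\cG)\simeq 0$.

A local homomorphism $P\to \N$ gives an action $\mu\colon \A^1\times T\to T$ that sends $\{0\}\times T$ to the origin. The action of $\Gm$ lifts to $\A_P$. By base change, $\mu^*\cG$ vanishes on $\{0\}\times T$ and is isomorphic to $\mathrm{pr}^*\cG$ on $\Gm\times T$. Hence this isomorphism extends to a morphism $\mu^*\cG\to \mathrm{pr}^*\cG$. Consider
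\[
H(T,\cG)\to H(\A^1\times T,\mu^*\cG)\to H(\A^1\times T,\mathrm{pr}^*\cG).
\]
Composing with restriction to $\{1\}\times T$ gives an isomorphism, and composing with restriction to $\{0\}\times T$ gives zero. The two restrictions agree by $\A^1$-invariance.
\end{proof}

\begin{prop}
\label{virtual}
Let $v\colon X'\to X$ be an isomorphism on the underlying schemes and on $\oM^\gp$, and let $\pi\colon X\to \ul{X}$ be the projection. Then $\pi_*\unit\simeq \pi_*v_*\unit$. In particular, $H(X)\simeq H(X')$.
\end{prop}
\begin{proof}
By base change and localization, we may pass to strata. Choose the same splitting of $\cM^\gp\to \oM^\gp$ for $X$ and $X'$. Then $v$ is a base change of $\pt_Q\to \pt_P$ for a local homomorphism $P\to Q$ with $P^\gp=Q^\gp$. Apply Proposition \ref{point}, which is natural in local homomorphisms.
\end{proof}

\begin{prop}
\label{subcone}
Let $X=S\times \pt_P$ with $S$ a connected scheme, and let $Z\subset X^\val$ be elementary and nonempty. Then $\unit\simeq \varphi^*\unit_Z$.
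\end{prop}
\begin{proof}
We can write $Z$ as a decreasing intersection of subsets $W=\{\ell_1>0,\ldots,\ell_n>0\}$ with $\ell_i\in P^\gp$, so it suffices to treat such a $W$. As $W$ is nonempty, the $\ell_i$ are simultaneously positive at some point of the dual cone of $P$.

Let $V\to X$ be exact log smooth, with projection $\pi\colon V\to \ul{V}$. It suffices to show $\pi_*\unit\simeq \pi_*\unit_W$, and we may check this on a stratum $S'\times \pt_{P'}$ of $V$. By exactness, the dual cone $\sigma$ of $P'$ surjects onto that of $P$. Hence $\sigma\cap \{\ell_1\geq 0,\ldots,\ell_n\geq 0\}$ has full dimension, and the $\ell_i$ are positive on its interior. Let $Q$ be its dual monoid. After cutting along the $\ell_i$, the subset $W$ is given by the closed subscheme $S'\times \pt_Q$. Thus $\unit_W\simeq v_*\unit$ for $v\colon S'\times \pt_Q\to S'\times \pt_{P'}$, and Proposition \ref{virtual} applies.
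\end{proof}

\section{Purity}

In this section, we assume the following condition.
\begin{itemize}
\item (Pur) If $Y$ is log regular and $\ul{Y}$ is regular, then $H(Y)\simeq H(Y^\circ)$.
\end{itemize}
The same then holds for every log regular $Y$. Indeed, the question is Zariski local, and locally a toric resolution gives a dividing cover with regular underlying scheme and the same $Y^\circ$. Recall that a log scheme that is log smooth over a log regular one is log regular \cite[Theorem 8.2]{Kat}.

We extend (Pur) to unions of strata in \S \ref{strata}, prove Theorem \ref{intropurity} in \S \ref{chains}, and compute $\omega_Y$ in \S \ref{dualizing}.

\subsection{Strata of log regular schemes}
\label{strata}

\begin{prop}
\label{transversal}
Let $Y$ be log regular, and let $g_0,\ldots,g_s$ be sections of $\oM_Y$ with $s\geq 0$. Assume that at every point $y$ with $\oM_{Y,y}\simeq \N$, we have $g_0=0$ or $g_1=\cdots=g_s=0$. Let $Z\subset Y$ be the closed subscheme $\{g_1>0,\ldots,g_s>0\}$. Then
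\[
H(Z)\xrightarrow{\simeq}H(Z\cap \{g_0=0\}).
\]
\end{prop}
\begin{proof}
Near a given point, choose a chart $P$ that is neat there and contains the $g_i$. Every ray of the dual cone $\sigma$ of $P$ corresponds to a point of $Y$ by \cite[Corollary 7.3]{Kat}. Hence on each ray we have $g_0=0$ or $g_1=\cdots=g_s=0$. By Zariski descent, it suffices to treat log regular schemes having a sharp chart with this property.

For a face $\tau$ of $\sigma$, let $F:=P\cap \tau^\perp$, and let $Y_\tau\subset Y$ be the closed subscheme defined by $P-F$. Let $Y_\tau^*\subset Y_\tau$ be the open subscheme where $F$ is invertible. Then $Z$ is the union of those $Y_\tau$ for which $\tau$ is the smallest face containing rays $\rho_1,\ldots,\rho_s$ with $g_i\neq 0$ on $\rho_i$. All these faces lie in the face $\{g_0=0\}$, and so do their joins. By \eqref{lattice}, we reduce to the case $Z=Y_\tau$ with $g_0\in F$.

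In this case, $Y_\tau^*$ is contained in $\{g_0=0\}$. Hence it suffices to show $H(Y_\tau)\simeq H(Y_\tau^*)$, since we can apply this to both $Y$ and its open subscheme $\{g_0=0\}$.

Let $Y'$ be the scheme $\ul{Y_\tau}$ with the log structure defined by $F$. It is log regular by \cite[Proposition 7.2]{Kat}, and $Y'^\circ=\ul{Y_\tau^*}$. Choose $c$ elements of $P$ that form a basis of $P^\gp/F^\gp$. They define a morphism
\[
Y_\tau\to Y'\times \pt_{\N^c}
\]
that is an isomorphism on the underlying schemes and on $\oM^\gp$. By Propositions \ref{point} and \ref{virtual}, the morphism $H(Y_\tau)\to H(Y_\tau^*)$ is a finite sum of twists and shifts of $H(Y')\to H(Y'^\circ)$. Now use (Pur).
\end{proof}

\subsection{Chains of sections}
\label{chains}

The following lemma says that the subsets $\{e_i>n_ie_{i-1}\}$ become transversal as soon as the $n_i$ are large.

\begin{lem}
\label{rays}
Let $0=e_0\leq e_1\leq \cdots\leq e_r$ be linear functions on a strictly convex polyhedral cone $\sigma$. Let $C$ be a constant such that, on each ray of $\sigma$ and for each $i$, we have $e_{i-1}=0$ or $e_i\leq Ce_{i-1}$. Choose $n_1,\ldots,n_r>C$, and set $f_i:=e_i-n_ie_{i-1}$. If $v$ spans a ray of the subdivision of $\sigma$ by the hyperplanes $f_i=0$, then $f_i(v)>0$ for at most one $i$.
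\end{lem}
\begin{proof}
Define the level of a ray of $\sigma$ to be the least $l$ such that $e_l\neq 0$ on it, or $\infty$ if there is none. Write $v=\sum_l v_l$, where $v_l$ lies in the cone spanned by the rays of level $l$. If $v_l\neq 0$, then
\[
f_k(v_l)=0\text{ for }k<l,
\qquad
f_k(v_l)>0\text{ for }k=l,
\qquad
f_k(v_l)<0\text{ for }k>l.
\]
Let $J:=\{l\leq r:v_l\neq 0\}$. For $k\notin J$, either $f_k(v)<0$ or $f_k$ vanishes on all the $v_l$. The matrix $(f_k(v_l))_{k,l\in J}$ is triangular and invertible.

Suppose $f_i(v)>0$ and $f_j(v)>0$ with $i\neq j$. Then $i,j\in J$. Choose $w$ in the linear span of $\{v_l\}_{l\in J}$ with $f_i(w)=1$ and $f_k(w)=0$ for $k\in J-\{i\}$. For small $\epsilon>0$, the points $v\pm \epsilon w$ lie in $\sigma$, and each $f_k$ has the same sign on them as on $v$. Hence they lie in one cone of the subdivision. The ray spanned by $v$ is a face of this cone, so $w$ is a multiple of $v$. This is impossible because $f_i(w)\neq 0$, $f_j(w)=0$, and $f_j(v)\neq 0$.
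\end{proof}

For the rest of this subsection, $Y$ is log regular, and $0=e_0\leq \cdots\leq e_r$ are sections of $\oM_Y$. For $I\subset \{1,\ldots,r\}$, we set
\[
D_i:=\{e_{i-1}\ll e_i\},
\qquad
D_I:=\bigcap_{i\in I}D_i,
\qquad
U_I:=Y^\val-\bigcup_{i\in I}D_i .
\]
Outside $D_k$, we have $e_k\leq ne_{k-1}$ for some $n$ depending on the point. It follows that
\begin{equation}
\label{union}
\{e_i\ll e_j\}=\bigcup_{i<k\leq j}D_k .
\end{equation}

\begin{thm}
\label{purity}
If $j\notin I$, then $\iHom(\unit_{D_j},\unit_{D_I})\simeq 0$ in $\sT(Y)$.
\end{thm}
\begin{proof}
The hypotheses and $\iHom$ are preserved by log smooth pullback. Hence it suffices to show that $H(Y,-)$ vanishes on this object.

Set $D_i^n:=\{e_i>ne_{i-1}\}$ and $D_I^n:=\bigcap_{i\in I}D_i^n$. These decrease to $D_i$ and $D_I$ as $n\to \infty$. Since $\unit_{D_j^m}$ is compact, we have
\[
H(Y,\iHom(\unit_{D_j},\unit_{D_I}))
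\simeq
\lim_m\colim_n H(Y,\iHom(\unit_{D_j^m},\unit_{D_I^n})).
\]
As $Y$ is covered by finitely many charts, one constant $C$ satisfies the condition of Lemma \ref{rays} for all the cones $\sigma_y$. We show that the terms with $m,n>C$ vanish.

Set $n_j:=m$ and $n_i:=n$ for $i\neq j$. Cut $Y$ along the sections $f_i:=e_i-n_ie_{i-1}$. The result $Y'$ is log regular, $g_i:=\max(f_i,0)$ is a section of $\oM_{Y'}$, and $D_i^{n_i}=\{g_i>0\}$. Let $Z\subset Y'$ be the closed subscheme where $g_i>0$ for all $i\in I$. The term in question is the fiber of
\[
H(Z)\to H(Z\cap \{g_j=0\}).
\]
By Lemma \ref{rays}, at most one $g_i$ is nonzero at a point of $Y'$ where $\oM\simeq \N$. Hence Proposition \ref{transversal} applies.
\end{proof}

A morphism $\cF\otimes \cG\to \omega$ is called a \emph{perfect pairing} if both adjoints $\cF\to \iHom(\cG,\omega)$ and $\cG\to \iHom(\cF,\omega)$ are isomorphisms.

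\begin{cor}
\label{pairing}
Let $\{1,\ldots,r\}=I\amalg J$. Then the isomorphism
\[
\unit_{U_I}\otimes \unit_{U_J}\simeq \unit_{\{e_r=0\}}
\]
given by \eqref{lattice} and \eqref{union} is a perfect pairing.
\end{cor}
\begin{proof}
By symmetry, it suffices to treat the first arrow in
\[
\unit_{U_J}\to \iHom(\unit_{U_I},\unit_{U_I}\otimes \unit_{U_J})\to \iHom(\unit_{U_I},\unit_{U_J}).
\]
Let $Z$ be the complement of $U_I$. The functor $\iHom(\unit_{U_I},-)$ vanishes on $\unit_Z$-modules, so the second arrow is an isomorphism. The fiber of the composite is $\iHom(\unit_Z,\unit_{U_J})$. By \eqref{lattice}, $\unit_Z$ is a finite limit of objects $\unit_{D_K}$ with $\emptyset\neq K\subset I$. Similarly, $\unit_{U_J}$ is an iterated fiber of objects $\unit_{D_L}$ with $L\subset J$. For $k\in K$, Theorem \ref{purity} gives
\[
\iHom(\unit_{D_K},\unit_{D_L})\simeq \iHom(\unit_{D_K},\iHom(\unit_{D_k},\unit_{D_L}))\simeq 0.
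\qedhere
\]
\end{proof}

\subsection{The dualizing object of a log regular scheme}
\label{dualizing}

We say that a statement holds \emph{locally} on $Y$ if it holds after finitely many passages to Zariski covers and dividing covers.

\begin{lem}
\label{divisor}
Let $X$ have a chart $\N^s$, and let $t$ be a function on $X$ such that $X^+:=X\times_{\A^1}\A_\N$ is log regular. Let $i\colon Y\to X$ be the zero scheme of $t$. Then $i^!\unit_{X^\circ}\simeq \unit_{Y^\circ}(-1)[-2]$.
\end{lem}
\begin{proof}
Let $q\colon X^+\to X$ be the projection, and let $u\colon X-Y\to X$ be the inclusion, which factors through $q$. Set $\cF:=\unit_{X^\circ}$. We claim that $q_*q^*\cF\simeq u_*u^*\cF$.

Let $V\to X$ be log smooth. Then $V^+:=V\times_XX^+$ is log regular. Write $g\in \Gamma(V^+,\oM)$ for the generator coming from $\A_\N$, and $e$ for the sum of the generators of $\N^s$. We need
\[
H(V^+,\cF)\simeq H(V^+\cap \{g=0\},\cF).
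\]
We have $\cF\simeq \mathrm{fib}(\unit\to \unit_{\{e>0\}})$. Where $g>0$, we have $\oM_{V^+}\simeq \oM_V\oplus \N g$. Hence $g$ and $e$ are not both nonzero at a point of rank one. Proposition \ref{transversal}, applied to $(g)$ and to $(g,e)$, proves the claim.

The restriction of $q$ over $Y$ is $Y\times \pt_\N\to Y$. By Propositions \ref{properbc} and \ref{point}, the cofiber of $i^*\cF\to i^*u_*u^*\cF$ is $i^*\cF(-1)[-1]$. By localization, this cofiber is $i^!\cF[1]$.
\end{proof}

\begin{prop}
\label{omega}
If $Y$ is log regular, then locally $\omega_Y\simeq \unit_{Y^\circ}(m)[2m]$ for some integer $m$.
\end{prop}
\begin{proof}
First let $X$ be log smooth over $B$. For a dividing cover $q\colon X'\to X$, we have $q^*\omega_X\simeq \omega_{X'}$. By Proposition \ref{phi}(3), $\varphi^*\omega_{X'}$ is the object described in Theorem \ref{park}(3). By Proposition \ref{phi}(1), the morphism $\unit_{X^\circ}\otimes \omega_X\to \omega_X$ therefore becomes an isomorphism under every $\varphi^*q^*$. Hence it is an isomorphism. If $X$ is open in $\A^n\times \A_{\N^s}$, this gives $\omega_X\simeq \unit_{X^\circ}(n+s)[2n+2s]$.

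In general, by toric resolution, we may work near a point $y$ where $\ul{Y}$ is regular and $Y$ has a neat chart $\N^s$. Embed $Y$ strictly as a closed subscheme of an open subscheme $X$ of $\A^n\times \A_{\N^s}$. Its ideal is generated near $y$ by functions $t_1,\ldots,t_c$ which, together with the $s$ toric coordinates, are part of a regular system of parameters of $\cO_{X,y}$. After shrinking, Lemma \ref{divisor} applies to the function $t_{k+1}$ on the zero scheme of $t_1,\ldots,t_k$ for each $k<c$. Use it $c$ times.
\end{proof}

\section{Constructible motives}

Besides (Pur), we now assume the following condition on schemes.
\begin{itemize}
\item (Res) Let $S$ be a quasi-projective $B$-scheme, and let $T\subset S$ be closed. Then $\unit_S$ lies in the thick subcategory generated by the Tate twists of the objects $h_*\unit$, where $h\colon S'\to S$ is projective, $S'$ is regular and connected, and $h^{-1}(T)$ is either $S'$ or the support of a possibly empty strict normal crossing divisor.
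\end{itemize}
In \S \ref{basic}, we check these conditions in examples and compare constructible objects with compact ones. The main theorem is proved in \S \ref{proof}, and \S \ref{consequences} gives its consequences.

\subsection{Basic properties}
\label{basic}

\begin{prop}
\label{examples}
\textup{(Pur)} and \textup{(Res)} hold in cases \textup{(a)} and \textup{(b)} of \textup{Theorem \ref{main}}.
\end{prop}
\begin{proof}
In case (b), (Pur) is \cite[Proposition 2.3(4)]{lognearby}. On schemes, $\sT$ is the category of Beilinson motives, which is $\Q$-linear and separated. Thus (Res) follows from de Jong's alterations, see \cite[Proposition 2.2.27]{Ayo} and \cite[\S 4.4]{CD}.

In case (a), the log schemes in (Pur) are log smooth over $B$, so (ver-inv) applies. For (Res), we recall the argument of \cite[\S 2.4]{BD}. By localization and induction on $\dim S$, we may assume that $S$ is integral and disregard nowhere dense closed subsets of $S$ and of its alterations. It then suffices to find finitely many alterations $h_\alpha$ of the required kind such that $\unit$ is a retract of $\bigoplus h_{\alpha*}\unit$ over a dense open subscheme. In characteristic $0$, use Hironaka's theorem.

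Otherwise, for each prime $\ell\neq p$, there is such an alteration $h$ of degree prime to $\ell$ \cite[Expos\'e X, Theorem 2.1]{ILO}. Generically, $h$ is a universal homeomorphism followed by a finite \'etale morphism, and the former induces an equivalence on $\SH[1/p]$ \cite{EK}. The transfer shows that, over a dense open subscheme, multiplication on $\unit$ by some integer prime to $\ell$ factors through $h_*\unit$ \cite[\S 2.4]{BD}. Finitely many of these integers generate the unit ideal of $\Z[1/p]$.
\end{proof}

\begin{df}
An object of $\sT(X)$ is \emph{constructible} if it lies in the thick subcategory $\sT_c(X)$ generated by the objects $f_!\unit_Z(d)$, where $f\colon Y\to X$ is a morphism in $\lSch/B$, $Z\subset Y^\val$ is elementary, and $d\in \Z$.
\end{df}

By base change and the projection formula, $\sT_c$ is stable under $f^*$, $f_!$, and $\otimes$. It follows that constructibility is local. By localization, it suffices to use the generators with $Y=S\times \pt_Q$ and $S$ affine and integral.

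\begin{prop}
\label{compact}
Every compact object of $\sT(X)$ is constructible. The converse holds if $\oM_X^\gp$ has rank $\leq 1$ everywhere.
\end{prop}
\begin{proof}
Consider $M_X(V)$ for a log smooth $f\colon V\to X$. By Lemma \ref{integral}, (ver-inv), and Zariski descent, we may assume that $f$ is exact and vertical and that $T_f$ is trivial of rank $n$. Then $M_X(V)\simeq f_!\unit(n)[2n]$ by Theorem \ref{park}(2) and Proposition \ref{phi}(3).

For the converse, consider $f_!\unit_Z$ with $Y=S\times \pt_Q$. After stratifying further, $f$ factors through an affine open subscheme $X_0\subset X$ with a chart $P\in \{0,\N\}$ that is neat along the image. By \eqref{rankone} and Proposition \ref{subcone}, $f_!\unit_Z$ is $0$ or $f_!\unit$.

Choose a basis $x_1,\ldots,x_c$ of $Q^\gp$ contained in $Q$. If $P=\N$, choose it so that $1\in P$ maps to $(u,mx_1)\in \cO^*(S)\oplus Q$ with $m>0$. Such a basis is provided by a regular subdivision of the cone spanned by $Q$. Then $f$ factors through $v\colon Y\to S\times \pt_{\N^c}$. We have $v_*\unit\simeq \unit_W$, where $W$ is the locus on which the nonzero generators of $Q$ are positive. By \eqref{rankone} and Proposition \ref{subcone} again, we may assume $Q=\N^c$. By Proposition \ref{point}, we may further assume that $Q$ and $P$ have the same rank.

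Now $Y$ is a strict closed subscheme of
\[
\A^n\times X_0
\quad\text{or}\quad
\A^n\times (X_0\times_{\A_\N}\A_{\Z\oplus \N})
\]
according as $P=0$ or $P=\N$, where $\N\to \Z\oplus \N$ sends $1$ to $(1,m)$. Both are vertical exact log smooth over $X$. Since $(-)_\sharp$ preserves compact objects, Theorem \ref{park}(2) shows that $f_!\unit$ is compact.
\end{proof}

\begin{exm}
\label{noncompact}
Let $a,b$ be the generators of $\N^2$, and consider the chain $e_1:=a$, $e_2:=a+b$ on $\A_{\N^2}$. Then $D_2=\{a\ll b\}$. Let $j$ be the open immersion $\{a=0\}\to \A_{\N^2}$. Theorem \ref{purity} gives $\unit_{D_2}\simeq j_*j^*\unit_{D_2}$, that is,
\[
\unit_{\{a\ll b\}}\simeq \iota_*\unit,
\qquad
\iota\colon \Gm\times \pt_\N\to \A_{\N^2}.
\]
This object is not compact unless $\sT(B)=0$. Indeed, if it is compact, then so is $\unit_{U_{\{2\}}}\simeq \colim_n\unit_{\{b\leq na\}}$, which is therefore a retract of some $\unit_{\{b\leq na\}}$. Pull back along the morphism $\pt_\N\to \A_{\N^2}$ given by $a\mapsto 1$ and $b\mapsto n+1$. We get $\unit\simeq 0$ on $\pt_\N$, and then $\unit_B\simeq 0$ by Proposition \ref{point}.
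\end{exm}

\subsection{Proof of duality}
\label{proof}

As in \cite{Ayo} and \cite[\S 4.4]{CD}, we prove duality on generators obtained by proper direct image. Call $\cF\in \sT_c(X)$ \emph{good} if $\bD_X\cF$ is constructible and $\cF\simeq \bD_X\bD_X\cF$ via the canonical morphism. Equivalently, there is a perfect pairing $\cF\otimes \cG\to \omega_X$ with $\cG$ constructible.

\begin{lem}
\label{good}
Good objects form a thick subcategory stable under Tate twists, and being good is local. If $f$ is proper and $\cF$ is good, then $f_*\cF$ is good. The converse holds if $f$ is a strict closed immersion.
\end{lem}
\begin{proof}
The first assertion holds because $\bD$ is exact and commutes with pullback along open immersions and dividing covers. For proper $f\colon Y\to X$, a pairing $\cF\otimes \cG\to \omega_Y$ induces
\[
f_*\cF\otimes f_*\cG\to f_*\omega_Y\to \omega_X .
\]
Under \eqref{formal}, its two adjoints are obtained by applying $f_*$ to the adjoints of the given pairing. This proves the second assertion. For the converse, take $\cG=\bD_Y\cF$ and use $f^*f_*\simeq \mathrm{id}$.
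\end{proof}

\begin{prop}
\label{regulargood}
If $Y$ is log regular and $Z\subset Y^\val$ is elementary, then $\unit_Z$ is good.
\end{prop}
\begin{proof}
Write $Z=\bigcap_k\{a_k\ll b_k\}$. The question is local, so we may assume that $\omega_Y\simeq \unit_{Y^\circ}(m)[2m]$ by Proposition \ref{omega}. We may also assume that $Y^\circ=\{e=0\}$ for a section $e$ of $\oM_Y$. After cutting along their differences and shrinking, the sections $0,\pm a_k,\pm b_k$ are totally ordered. List the nonnegative ones as $0=e_0\leq \cdots\leq e_{r-1}$, and set $e_r:=e_{r-1}+e$. Then $\{e_r=0\}=Y^\circ$.

Each $\{a_k\ll b_k\}$ is empty or has the form $\{e_i\ll e_j\}$. By \eqref{lattice} and \eqref{union}, $\unit_Z$ lies in the thick subcategory generated by the constructible objects $\unit_{D_I}$. The same subcategory is generated by the objects $\unit_{U_I}$, and these are good by Corollary \ref{pairing}.
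\end{proof}

\begin{thm}
\label{duality}
Every constructible object over every $X\in \lSch/B$ is good.
\end{thm}
\begin{proof}
We may assume that $\ul{X}$ is affine and that $X$ has a chart $P$. It suffices to treat $f_!\unit_Z$, where $f\colon Y=S\times \pt_Q\to X$, the scheme $S$ is affine and integral, and $Z$ is defined by elements of $Q^\gp$.

Choose an open immersion $S\to \ol{S}$ with $\ol{S}$ projective over $\ul{X}$. Apply (Res) to $\ol{S}$ and $\ol{S}-S$, and restrict to $S$. By base change and the projection formula, we may replace $\ol{S}$ by the regular schemes that (Res) provides. Thus we may assume that $\ol{S}$ is regular, connected, and proper over $\ul{X}$, and that $S$ is the complement of a strict normal crossing divisor. We no longer need $S$ to be affine.

Give $\ol{S}$ the log structure of this divisor, and let $e\in \Gamma(\ol{S},\oM)$ be the class of the divisor. Then
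\[
R:=\ol{S}\times \A_Q
\]
is log regular and contains $Y$ as a strict locally closed subscheme. The morphism $f$ need not extend to the closure of $Y$ in $R$. We extend it to a closed subscheme of a dividing cover of $R$ instead.

The morphism $f$ gives a homomorphism
\[
P\to \Gamma(Y,\cM_Y)=\cO^*(S)\oplus Q,
\qquad
p\mapsto (u_p,q_p).
\]
Since $\cO^*(S)=\Gamma(\ol{S},\cM^\gp)$, we can regard it as a homomorphism $\theta\colon P\to \Gamma(R,\cM_R^\gp)$. Fix finitely many generators of $P$. Choose $n\geq 0$ such that $\ol{u}_p+ne\geq 0$ in $\Gamma(\ol{S},\oM^\gp)$ for each of them. Let $q_1,\ldots,q_s$ be nonzero generators of $Q$. Cut $R$ along the sections $q_k-ne$ to obtain $R'$, and let
\[
i\colon C:=\{q_1>ne,\ldots,q_s>ne\}\to R'
\]
be the reduced closed subscheme. It lies over $\ol{S}\times \pt_Q$, so $\ul{C}$ is proper over $\ul{X}$. The cover $R'\to R$ is an isomorphism where $e=0$. Hence the open subscheme $C\cap \{e=0\}$ is $Y$.

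We claim that $\theta$ and $\ul{C}\to \ul{X}$ define a morphism $g\colon C\to X$. For a generator $p$, let $\phi_p$ be the pullback to $\ol{S}$ of the function on $X$ defined by $p$. We must check that $\theta(p)$ lies in $\cM_C$ and maps to $\phi_p$ in $\cO_C$.
\begin{itemize}
\item Suppose $q_p=0$. Then $\phi_p$ restricts to the unit $u_p$ on $S$. Hence $u_p$ is a section of $\cM_{\ol{S}}$ with image $\phi_p$.
\item Suppose $q_p\neq 0$. Then $\phi_p$ vanishes on $S$, so $\phi_p=0$. At every point of $C$, the class of $\theta(p)$ is $(\ol{u}_p+ne)+(q_p-ne)$, which is a nonzero element of $\oM$. Hence $\theta(p)$ lies in $\cM_C$. Its image in $\cO_C$ is zero because $C$ is reduced.
\end{itemize}
This proves the claim. The morphism $g$ is proper and extends $f$. Therefore
\[
f_!\unit_Z\simeq g_*j_\sharp\unit_Z,
\]
where $j\colon Y\to C$ is the open immersion.

Let $W\subset R^\val$ be defined by the conditions defining $Z$ together with the conditions $q_k>ne$. Then
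\[
i_*j_\sharp\unit_Z\simeq \mathrm{fib}(\unit_W\to \unit_{W\cap \{e>0\}}).
\]
Both subsets are elementary, so this object is good by Proposition \ref{regulargood}. Apply Lemma \ref{good} first to $i$ and then to $g$.
\end{proof}

\begin{thm}
\label{six}
The categories $\sT_c$ are stable under the six operations. For constructible objects, we have
\[
f_*\simeq \bD f_!\bD,
\qquad
f^!\simeq \bD f^*\bD,
\qquad
\iHom(\cF,\cG)\simeq \bD(\cF\otimes \bD\cG).
\]
Every system of thick subcategories of $\sT$ that contains the objects $\unit(d)$ and is stable under the six operations contains $\sT_c$.
\end{thm}
\begin{proof}
The formulas follow from \eqref{formal} and Theorem \ref{duality}, and they imply stability. For the last assertion, it suffices to show that such a system contains $\unit_{\{a\ll b\}}$. This is a local question. Locally, the subset is empty or we may replace $a$ by $\pm a$ so that $a$ and $b$ lift to sections of $\cM$. Then $\unit_{\{a\ll b\}}$ is a pullback of the object $\iota_*\unit$ in Example \ref{noncompact}.
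\end{proof}

\subsection{Consequences}
\label{consequences}

Let $f\colon Y\to X$ be a morphism. Locally choose sections $e_X$ and $e_Y$ that generate $\oM_X$ and $\oM_Y$ as faces at every point. The closed subset $\{e_X\ll e_Y\}$ of $Y^\val$ does not depend on these choices. Let $\mathrm{Ver}(f)$ be its complement. If $f$ is vertical, then $\mathrm{Ver}(f)=Y^\val$.

\begin{cor}
Let $f\colon Y\to X$ be any morphism of log regular schemes. Then locally on $Y$,
\[
f^!\unit\simeq \unit_{\mathrm{Ver}(f)}(m)[2m]
\]
for some integer $m$. In particular, $f^!\unit$ is $\otimes$-invertible if $f$ is vertical.
\end{cor}
\begin{proof}
We have $f^!\unit\simeq \bD_Yf^*\omega_X$. Consider the chain $e_1:=e_X$, $e_2:=e_X+e_Y$. By Proposition \ref{omega}, $f^*\omega_X$ and $\omega_Y$ are locally twists of $\unit_{U_{\{1\}}}$ and $\unit_{\{e_2=0\}}$. Since $U_{\{2\}}=\mathrm{Ver}(f)$, Corollary \ref{pairing} gives the formula.
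\end{proof}

The next statement applies in particular to the log motivic nearby cycles functor of \cite[Definition 2.2]{lognearby}.

\begin{cor}
Let $i\colon Z\to X$ be a strict closed immersion with open complement $j\colon U\to X$, and set $\Psi:=i^*j_*$. Then $\Psi$ preserves constructible objects, and
\[
\bD_Z\Psi\cF\simeq \Psi(\bD_U\cF)[-1]
\quad\text{for }\cF\in \sT_c(U).
\]
If $\oM_Z^\gp$ has rank $\leq 1$ everywhere, then $\Psi$ preserves compact objects.
\end{cor}
\begin{proof}
By Theorem \ref{six}, $\Psi\cF$ is constructible and $\bD_Zi^*j_*\cF\simeq i^!j_!\bD_U\cF$. Localization gives $i^!j_!\simeq i^*j_*[-1]$. The last assertion follows from Proposition \ref{compact}.
\end{proof}

Finally, we return to $\sT^\ex$. Let $\sT_c^\ex(X)$ be the thick subcategory generated by the objects $f_!^\ex\unit(d)$ for all $f\colon Y\to X$. By Proposition \ref{phi}(3), the right adjoint of $a_{X!}^\ex$ sends $\unit$ to $\varphi^*\omega_X$. Let $\bD_X^\ex$ be the internal Hom of $\sT^\ex(X)$ into this object.

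\begin{thm}
\label{exact}
The category $\sT_c^\ex(X)$ contains the compact objects of $\sT^\ex(X)$ and is stable under $\bD_X^\ex$. On it, $\mathrm{id}\to \bD_X^\ex\bD_X^\ex$ is an isomorphism. The categories $\sT_c^\ex$ are stable under $f_!^\ex$ and $f_*^\ex$ for every $f$, and under $f^*$ and the right adjoint of $f_!^\ex$ for $\Q$-integral $f$.
\end{thm}
\begin{proof}
The assertion on compact objects follows from (ver-inv), Zariski descent, and Theorem \ref{park}(2). By Propositions \ref{phi}(2) and \ref{subcone}, $\sT_c^\ex(X)$ is the thick subcategory generated by $\varphi^*\sT_c(X)$.

Let $\cF\in \sT(X)$ and $\cG\in \sT^\ex(X)$. By \eqref{rankone} and Proposition \ref{phi}(1), the counit induces an isomorphism
\[
a_{X!}(\cG\otimes \varphi^*\cF)\xrightarrow{\simeq}a_{X!}(\cG\otimes \cF).
\]
Take morphisms to $\unit_B$. This shows that the pairing
\[
\varphi^*\bD_X\cF\otimes \varphi^*\cF\to \varphi^*\omega_X
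\]
induces an isomorphism $\varphi^*\bD_X\cF\simeq \bD_X^\ex\varphi^*\cF$. If $\cF$ is constructible, we apply this to $\bD_X\cF$ as well. Then Theorem \ref{duality} shows that the pairing is perfect, which proves the assertions on $\bD_X^\ex$.

Stability under $f_!^\ex$ is clear, and stability under $\Q$-integral pullback follows from Theorem \ref{park}(1). The other two functors are conjugate to these under $\bD^\ex$ by the projection formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ayo}
J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique I}, Ast\'erisque 314 (2007).

\bibitem{BD}
M.~Bondarko and F.~D\'eglise, \emph{Dimensional homotopy t-structures in motivic homotopy theory}, Adv. Math. 311 (2017).

\bibitem{CD}
D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

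\bibitem{Del}
P.~Deligne, \emph{Th\'eor\`emes de finitude en cohomologie $\ell$-adique}, in SGA $4\frac12$, Lecture Notes in Math. 569, Springer, 1977.

\bibitem{EK}
E.~Elmanto and A.~A.~Khan, \emph{Perfection in motivic homotopy theory}, Proc. Lond. Math. Soc. 120 (2020).

\bibitem{Ill}
L.~Illusie, \emph{An overview of the work of K.~Fujiwara, K.~Kato, and C.~Nakayama on logarithmic \'etale cohomology}, Ast\'erisque 279 (2002).

\bibitem{ILO}
L.~Illusie, Y.~Laszlo, and F.~Orgogozo (eds.), \emph{Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

\bibitem{Kat}
K.~Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).

\bibitem{KNU}
K.~Kato, C.~Nakayama, and S.~Usui, \emph{Spaces of ratios of schemes and \'etale cohomology}, arXiv:2611.28464.

\bibitem{Nak1}
C.~Nakayama, \emph{Logarithmic \'etale cohomology I}, Math. Ann. 308 (1997).

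\bibitem{Nak2}
C.~Nakayama, \emph{Logarithmic \'etale cohomology II}, Adv. Math. 314 (2017).

\bibitem{Ogu}
A.~Ogus, \emph{Lectures on logarithmic algebraic geometry}, Cambridge University Press, 2018.

\bibitem{logA1}
D.~Park, \emph{$\A^1$-homotopy theory of log schemes}, arXiv:2205.14750.

\bibitem{logshriek}
D.~Park, \emph{Log motivic exceptional direct image functors}, arXiv:2403.06692.

\bibitem{logsix}
D.~Park, \emph{Motivic six-functor formalism for log schemes}, arXiv:2403.07645.

\bibitem{regGysin}
D.~Park, \emph{Logarithmic Gysin sequences for regular immersions}, arXiv:2404.04082.

\bibitem{lognearby}
D.~Park, \emph{Log motivic nearby cycles}, arXiv:2405.14083.

\bibitem{logket}
D.~Park, \emph{Six-functor formalism for Kummer \'etale cohomology of log schemes}, arXiv:2608.29386.

\bibitem{Spr}
T.~A.~Springer, \emph{A purity result for fixed point varieties in flag manifolds}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 31 (1984).

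\end{thebibliography}
\end{document}
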